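# A parameterized 3-approximation for tree-partition-width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm that, for an $n$-vertex graph $G$ and an integer $k$, runs in time $f(k)n^2$ and either returns a tree-partition of width at most $3k$ or correctly reports that $G$ has tree-partition-width more than $k$. The best previous fixed-parameter algorithm returned width $O(k^5)$. We also prove that no ratio below $2$ is achievable in fixed-parameter time unless FPT = W[1]. The algorithm extends to MSO-definable constraints on the bags, and gives constant-factor approximations for domino treewidth and weighted tree-partition-width. Finally, we show that tree-partition-width can be cubic in edge-crossing width, which answers a question of Chang, Kwon and Lee.

## 1. Introduction

A *tree-partition* of a graph $G$ is a partition of $V(G)$ into *bags* whose quotient graph is a forest. In the quotient, two bags are adjacent when an edge of $G$ joins them. The *width* is the size of a largest bag, and the *tree-partition-width* $\operatorname{tpw}(G)$ is the minimum width of a tree-partition. The parameter was introduced by Seese [20] and Halin [17].

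Tree-partition-width lies between treewidth and the width parameters based on edge cuts. Chang, Kwon and Lee [9] introduced edge-crossing width, the most general of the edge-cut parameters in their hierarchy, and proved that it is bounded exactly when tree-partition-width is. Treewidth [2], tree-cut width [18] and $\alpha$-edge-crossing width for fixed $\alpha$ [9] all admit fixed-parameter algorithms that return width $O(k)$. No such algorithm was known for tree-partition-width.

### Previous results

Ding and Oporowski [12] characterized the graphs of bounded tree-partition-width, and their proof yields a fixed-parameter algorithm returning width bounded by some function of $k$. The best known results are due to Bodlaender, Groenland and Jacob [6]:

- If $\operatorname{tpw}(G)\le k$, one can find width $O(k^5)$ in time $2^{O(k\log k)}n$, and width $O(k^5\log k)$ in polynomial time.
- Computing tree-partition-width exactly is XALP-complete, and so is computing domino treewidth.
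- Weighted tree-partition-width, which underlies the network flow algorithms of [4], can be approximated with ratio $O(k^{15})$.

For graphs of domino treewidth at most $k$, Bodlaender [3] finds width $O(\operatorname{tw}\cdot\Delta^2)=O(k^3)$. The bound $O(\operatorname{tw}\cdot\Delta^2)$ is best possible in terms of treewidth and maximum degree [13].

### New results

**Theorem 1.** There are a computable function $f$ and an algorithm that, given an $n$-vertex graph $G$ and $k\ge1$, in time $f(k)n^2$ either returns a tree-partition of width at most $3k$ or correctly reports that $\operatorname{tpw}(G)>k$.

**Theorem 2.** For every $\varepsilon>0$, it is W[1]-hard, with parameter $k$, to distinguish $\operatorname{tpw}(G)\le k$ from $\operatorname{tpw}(G)>(2-\varepsilon)k$.

So, unless FPT = W[1], the threshold of fixed-parameter approximability lies in $[2,3]$. We do not determine its exact value.

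The function $f$ comes from Courcelle's theorem and is large. Some superpolynomial dependence is necessary unless P = NP. Indeed, on cubic graphs tree-partition-width is within a constant factor of treewidth [11, 20], and Bonnet [8] recently showed that approximating treewidth on these graphs within any constant is NP-hard.

We prove Theorem 1 in a more general form. For a family $\mathcal F$ of vertex sets, an *$\mathcal F$-partition* is a tree-partition with all bags in $\mathcal F$. Let $3\mathcal F$ be the family of unions of three members of $\mathcal F$. Throughout, MSO is monadic second-order logic with quantification over vertex sets and edge sets.

**Theorem 3.** Let $G$ be a vertex-coloured graph, $k\ge 1$, and $\psi(X)$ an MSO formula. Suppose that $\mathcal F=\{X:G\models\psi(X)\}$ is nonempty, is closed under subsets, and contains only sets of size at most $k$. In time $f(k,|\psi|)n^2$, with $f$ computable, one can either return a $3\mathcal F$-partition of $G$ or correctly report that $G$ has no $\mathcal F$-partition.

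Theorem 1 is the case where $\psi$ says $|X|\le k$.

A tree-decomposition is *domino* if every vertex is in at most two bags. In a graph with positive integer vertex weights and nonnegative integer edge weights, the *breadth* of a tree-partition is the maximum total weight of a bag or of the edges between two bags. The minimum breadth is the *weighted tree-partition-width*.

**Corollary 4.** In time $f(k)n^{O(1)}$ one can

1. return a domino tree-decomposition of width at most $3k+2$, or report that none has width at most $k$;
2. return a tree-partition of breadth at most $6k$, or report that none has breadth at most $k$.

Chang, Kwon and Lee asked whether $\operatorname{tpw}(G)\le c\cdot\operatorname{ecrw}(G)$ for some constant $c$, where $\operatorname{ecrw}$ is edge-crossing width. The answer is no. In particular, Theorem 1 cannot be obtained by using edge-crossing width as a proxy.

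**Proposition 5.** For every $k\ge2$ there is a graph $G$ with $\operatorname{ecrw}(G)\le4k$ and $\operatorname{tpw}(G)\ge k^2(k-1)/2$.

### Outline

We construct an MSO sentence that is true whenever an $\mathcal F$-partition exists, and whose truth yields a $3\mathcal F$-partition.

When a tree-partition is built from the root, each bag forces all its remaining neighbours into the next bags. A bad choice may therefore reveal itself only after arbitrarily many steps. Section 3 shows that in path-like graphs, at the price of a factor $3$, looking $k$ steps ahead is enough. Section 4 cuts a general graph into path-like pieces at no cost in width. Section 5 shows that the resulting decomposition can be described by $O(k^2)$ set variables. Section 6 assembles the algorithm, and Section 7 proves the lower bounds.

## 2. A game

Let $H$ be a graph with a set $A$ of *entry vertices*. Let $\mathcal F$ be a nonempty subset-closed family of vertex sets of size at most $k$. For the input graph $G$ we always take $A=\emptyset$. We identify vertex sets with the subgraphs they induce, and write $N(C)$ for the set of vertices outside $C$ with a neighbour in $C$.

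A *position* is a nonempty connected vertex set $C$. Its *boundary* $\partial C$ consists of the vertices of $C$ that lie in $A$ or have a neighbour outside $C$. A *move* at $C$ is a nonempty set $B$ with $\partial C\subseteq B\subseteq C$. The *successors* of the move are the components of $C\setminus B$. For every successor $D$, we have $N(D)\subseteq B$, and $\partial D$ is the nonempty set of vertices of $D$ with a neighbour in $B$.

A position $C$ is *solvable* if it has a $3\mathcal F$-partition with $\partial C$ inside one bag. A *rule* specifies which moves are allowed. It is *sound* if a position is solvable whenever it has an allowed move with only solvable successors.

A move $B$ is *small* if $B\in3\mathcal F$. The rule allowing small moves is sound: take $B$ as a bag, and for each successor $D$ attach to it the bag containing $\partial D$.

Fix a rule and a set $\mathcal S$ of positions. Write $C\to_1\mathcal S$ if some allowed move at $C$ has all its successors in $\mathcal S$. Write $C\to_{d+1}\mathcal S$ if some allowed move at $C$ has only successors $D$ with $D\in\mathcal S$ or $D\to_d\mathcal S$. Thus $C\to_d\mathcal S$ means that every play can be made to end or reach $\mathcal S$ in at least one and at most $d$ moves. Call $\mathcal S$ *$d$-closed* if $C\to_d\mathcal S$ for every $C\in\mathcal S$.

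**Lemma 6.** Let $\mathcal S$ be $d$-closed and put $\mathcal S^*=\{C:C\to_d\mathcal S\}$. Every member of $\mathcal S^*$ has an allowed move with all successors in $\mathcal S^*$. If the rule is sound, every member of $\mathcal S^*$ is solvable.

*Proof.* We have $\mathcal S\subseteq\mathcal S^*$, and $D\to_{d-1}\mathcal S$ implies $D\to_d\mathcal S$. This gives the first claim. The second follows by induction on $|C|$. ∎

## 3. Path-like graphs

In this section $H$ is connected and the allowed moves are the small ones.

A *layout* of $H$ is a partition of $V(H)$ into possibly empty *cells* $X_1,\dots,X_m\in\mathcal F$ such that $A\subseteq X_1\cup X_m$ and every edge lies in a cell or joins consecutive cells. We replace the existence of a layout by a weaker condition that is expressible in MSO.

A *wave* in a position $C$ is a sequence $W=(W_0,\dots,W_k)$ of subsets of $C$, all in $\mathcal F$, such that
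$$N(W_t)\cap C\subseteq W_0\cup\dots\cup W_{t+1}\qquad(0\le t<k).$$
Given two waves $W,W'$, a *link* is a connected subset of $C$ meeting both $\bigcup_tW_t$ and $\bigcup_tW'_t$. The position $C$ is *safe* if it has waves $W,W'$ satisfying the following conditions.

- **(S1)** $\partial C\subseteq W_0\cup W'_0$.
- **(S2)** For any links $P,P'$, no set of at most $k$ vertices meets all $P$–$P'$ paths in $C$.

Let $\mathrm{Safe}$ be the set of safe positions, and let $d=k^2+k+1$. We call $H$ *renewable* if $\mathrm{Safe}$ is $d$-closed and $V(H)\to_d\mathrm{Safe}$.

**Proposition 7.** If $H$ has a layout, then $H$ is renewable. If $H$ is renewable, then $V(H)$ is solvable.

The second statement follows from Lemma 6. For the first, fix a layout. Put $X_i=\emptyset$ for $i\notin[1,m]$, and put $X_I=\bigcup_{i\in I}X_i$. Let $\pi(v)$ be the index of the cell containing $v$. Note that $\pi$ maps connected sets to intervals of integers.

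Call a position $C$ *fresh*, with interval $[i,j]$, if $C\subseteq X_{[i,j]}$ and $\partial C\subseteq X_i\cup X_j$. The position $V(H)$ is fresh. So the next two lemmas prove the proposition.

**Lemma 8.** From every safe position one can reach fresh positions in at most $k+1$ moves.

*Proof.* Let $C$ be safe, with waves $W,W'$. If two links had disjoint images under $\pi$, then one cell would meet all paths between them, contrary to (S2). The images are therefore pairwise intersecting intervals, so some cell $X_{p_0}$ meets every link. If there are no links, let $X_{p_0}$ be any cell meeting $C$.

First play $W_0\cup W'_0\cup(C\cap X_{p_0})$. Consider a successor $C_1$. It avoids $X_{p_0}$, so it is not a link, and it lies on one side of $X_{p_0}$. By symmetry, assume that $C_1$ is disjoint from every $W'_t$ and that $\pi>p_0$ on $C_1$.

We now remove the last level $W_k$, one cell at a time, before the wave can pass it. Let $p_1<\dots<p_s$ be the indices of the cells meeting $W_k\cap C_1$. Then $s\le k$. For $x\in\mathbb Z$ and $v\in C_1$, define
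$$g(x)=\min_{0\le a\le s}\bigl(a+|x-p_a|\bigr),\qquad h(v)=\min\bigl(\{g(\pi(v))\}\cup\{t:v\in W_t\}\bigr).$$

On $W_k\cap C_1$ we have $g(\pi(v))\le s\le k$. So the minimum defining $h(v)$ is always attained by $g(\pi(v))$ or by some $t<k$. By the definition of a wave, $h$ therefore changes by at most one along each edge of $C_1$.

Also $h\ge1$ on $C_1$. Every vertex of $\partial C_1$ lies in $W_1\cup X_{p_0+1}$, so $h=1$ on $\partial C_1$.

At time $t=1,\dots,k$, the current position $D$ is a component of $\{v\in C_1:h(v)\ge t\}$. Play
$$B=\{v\in D:h(v)=t\}.$$
This set contains $\partial D$. To see that it is small, let $I$ be the maximal interval of integers that contains $\pi(D)$ and on which $g\ge t$.

If $x\in I$ and $g(x)=t$, then either $t\le s$ and $x=p_t$, or $g$ takes the value $t-1$ next to $x$. In the latter case $x$ is an end of $I$.

If $t\le s$ and $p_t\in I$, then $I$ has no right end. Indeed, let $x\ge p_t$. The terms of $g(x)$ with $a\ge t$ are at least $t$. The terms with $a<t$ are at least their values at $p_t$, which are at least $t$.

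Hence at most two indices $x\in I$ have $g(x)=t$. So $B$ is covered by $W_t$ and two cells, and is small.

Finally, let $D$ be a position at time $t=k+1$, and define $I$ in the same way. Every $v\in\partial D$ has $h(v)=k+1$, and hence $g(\pi(v))=k+1$. Since $k+1>s$, the index $\pi(v)$ is an end of $I$. Thus $D$ is fresh, after truncating $I$ beyond $m$ if it is unbounded. ∎

**Lemma 9.** Every fresh position $C$ is safe or satisfies $C\to_{k^2}\mathrm{Safe}$.

*Proof.* Let $r(C)=\max_p|C\cap X_p|$, so $1\le r(C)\le k$. It suffices to show that from a fresh position $C$ that is not safe, $k$ moves lead to positions $D$ that are either safe, or fresh with $r(D)<r(C)$.

Let $C$ be fresh with interval $[i,j]$. The sequences
$$W_t=C\cap X_{i+t},\qquad W'_t=C\cap X_{j-t}$$
are waves satisfying (S1). If $C$ misses $X_i$ or $X_j$, replace the corresponding wave by the empty wave. Then (S1) still holds and there are no links, so $C$ is safe. We may therefore assume that $C$ meets both end cells.

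For every interval $[a,b]\subseteq[i+k,j-k]$, some component of $C\cap X_{[a,b]}$ meets both $X_a$ and $X_b$. Call the interval *tied* if there is exactly one such component. Every link contains a path from $X_a$ to $X_b$ inside $X_{[a,b]}$. So for a tied interval, that component meets every link.

If there are $k+1$ disjoint tied intervals, we obtain $k+1$ disjoint connected subsets of $C$, each meeting every link. Any set of at most $k$ vertices misses one of them. So (S2) holds and $C$ is safe.

Otherwise some set $Z$ of at most $k$ indices meets all tied intervals, because packing and piercing numbers agree for intervals. Make $k$ moves of the following kind. At a fresh position $D$ with interval $[i',j']$, choose $p\in Z\cap[i',j']$ if possible, and otherwise put $p=i'$. Play
$$D\cap(X_{i'}\cup X_p\cup X_{j'}).$$
This move is small, and each successor is fresh with interval $[i'+1,p-1]$ or $[p+1,j'-1]$.

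After $k$ moves, any remaining position $D$ is fresh with an interval $I\subseteq[i+k,j-k]$ that avoids $Z$. Moreover, $D$ is a component of $C\cap X_I$. If $D$ misses an end cell of $I$, it is safe, as above. Otherwise, since $I$ is not tied, another component of $C\cap X_I$ meets both end cells, and hence every cell of $I$. Then $r(D)<r(C)$. ∎

## 4. Cutting a graph into path-like pieces

We now play on $G$. Let $U$ be a move at a position $C$. Take the finest partition of $U$ in which, for every successor $D$, the set $N(D)$ lies in one class. Call its classes *atoms*.

Let $H(C,U)$ be the graph on the atoms in which two atoms are adjacent if an edge of $G$ joins them. This graph is connected because $C$ is. Its entry vertices are the atoms meeting $\partial C$. Its family consists of the sets of atoms whose union belongs to $\mathcal F$.

Call $U$ *certified* if $H(C,U)$ is renewable.

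**Lemma 10.** The rule allowing certified moves is sound.

*Proof.* Let $U$ be certified at $C$. By Proposition 7, $U$ has a $3\mathcal F$-partition with $\partial C$ inside one bag and each atom inside one bag. For each solvable successor $D$, add a $3\mathcal F$-partition of $D$ with $\partial D$ inside one bag. All edges leaving $D$ run between that bag and the bag containing $N(D)$. So the quotient remains a tree. ∎

Call $U$ a *strip* if it has a partition into possibly empty cells $X_1,\dots,X_m\in\mathcal F$ such that

- every edge inside $U$ lies in a cell or joins consecutive cells;
- $\partial C\subseteq X_1\cup X_m$;
- for every successor $D$, the set $N(D)$ lies in one cell.

These cells give a layout of $H(C,U)$. So by Proposition 7, **every strip is certified**.

Call a position $C$ *feasible* if it has an $\mathcal F$-partition with $\partial C$ inside one bag. In particular, $|\partial C|\le k$ for feasible $C$.

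**Lemma 11.** Every feasible position $C$ has a move $M_C$ whose set $\mathcal D$ of successors has the following properties.

1. Every $D\in\mathcal D$ is feasible, and $C\setminus D$ is connected.
2. $C\to_{k+2}\mathcal D$ using only strips.

*Proof.* Let $\mathcal Q$ be an $\mathcal F$-partition of $C$ with a bag $Q_0\supseteq\partial C$. Among the tree-partitions of $C$ that refine $\mathcal Q$, choose $\mathcal R$ with the largest number of bags. It is also an $\mathcal F$-partition. We regard $\mathcal Q$ and $\mathcal R$ as trees whose nodes are bags.

Deleting an edge of $\mathcal R$ splits $C$ into two sides, and we claim that both are connected in $G$. Suppose that a side has several components. Replace each bag of that side by its nonempty intersections with these components. The quotient of each component is a tree, and it is attached to the other side by one edge. So the result is a tree-partition. It has more bags, because every component meets the bag at the end of the deleted edge. This contradicts the choice of $\mathcal R$.

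Let $S$ be the smallest subtree of $\mathcal R$ containing all nodes that are subsets of $Q_0$. It has at most $k$ leaves, and so at most $k$ *branch nodes*, meaning nodes of degree at least three in $S$. Let $M_C$ be the union of the nodes of $S$.

By the claim, the successors of $M_C$ are exactly the vertex sets covered by the components of $\mathcal R-S$. Each successor $D$ is one side of an edge of $\mathcal R$. So $C\setminus D$ is connected, $\partial D$ lies in one bag of $\mathcal R$, and $N(D)$ lies in one node of $S$. We say that $D$ is *attached* to that node. This proves (1).

For a subtree $S'$ of $S$, let $[S']$ be the union of its nodes and of the members of $\mathcal D$ attached to them. A *port* of $S'$ is a node of $S'$ that is a subset of $Q_0$ or is adjacent to $S-S'$. The boundary of every component of $[S']$ lies in the union of the ports. Call $S'$ *anchored* if all its ports are subsets of a single bag of $\mathcal Q$. Initially $C=[S]$, and $S$ is anchored at $Q_0$.

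Suppose that the current position $C'$ is a component of $[S']$, where $S'$ is anchored at $Q_1$. Given any path $Q_1,\dots,Q_m$ in $\mathcal Q$, we can make the following move. Let $X_i$ consist of the vertices of $C'$ lying in nodes of $S'$ that are subsets of $Q_i$, and play $\bigcup_iX_i$. Then $\partial C'\subseteq X_1$, and edges join only equal or consecutive cells.

Let $S^\circ$ be the set of nodes of $S'$ contained in $Q_1\cup\dots\cup Q_m$. Each successor is either a member of $\mathcal D$ attached to a node of $S^\circ$, or a component of $[S'']$ for a component $S''$ of $S'-S^\circ$. In the first case its neighbourhood lies in one cell.

In the second case, the nodes of $S''$ lie within one component of $\mathcal Q-\{Q_1,\dots,Q_m\}$. That component is joined to the path by a single edge, say $Q''Q_i$. All ports of $S'$ belong to $S^\circ$, so the ports of $S''$ are its nodes adjacent to $S^\circ$. Hence $S''$ is anchored at $Q''$, and the neighbourhood of the successor lies in $X_i$.

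So the move is a strip, and every successor outside $\mathcal D$ is again a component of $[S'']$ for an anchored subtree $S''$.

Make this move first with the one-node path $Q_0$. Afterwards the current subtree $S'$ has no node inside $Q_0$. While $S'$ contains a branch node of $S$, use a path ending at the bag of $\mathcal Q$ that contains this branch node. Each such move removes a branch node, so there are at most $k$ of them.

Now $S'$ is a path, and only its ends can be ports. Use the intersections of its nodes with the current position as the cells of a final strip. All successors of this strip belong to $\mathcal D$. In total we have made at most $k+2$ moves. ∎

## 5. Describing the decomposition by few sets

Suppose that $G$ has an $\mathcal F$-partition, so that its components are feasible. Apply Lemma 11 to each component and then recursively to the successors. This gives a rooted forest $\mathcal C$ of feasible positions, in which the children of $C$ are the components of $C\setminus M_C$. By Lemma 11(2), $\mathcal C$ is $(k+2)$-closed for certified moves.

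We use Lemma 11(1) to encode $\mathcal C$. The next proof adapts the technique of routing requests along two paths, due to Bojańczyk and Pilipczuk [7].

**Lemma 12.** There are nonempty connected sets $\Gamma_C$ with $\partial C\subseteq\Gamma_C\subseteq C$, for $C\in\mathcal C$, such that each $D\in\mathcal C$ meets $\Gamma_C$ for at most $k^2$ proper ancestors $C$ of $D$.

*Proof.* For a root $C$, let $\Gamma_C$ be one vertex of $M_C$.

A *request* at $C$ is a pair of possibly equal vertices of $\partial C$. Requests are counted with multiplicity. Each non-root $C$ creates at most $k$ requests, pairing one fixed vertex of $\partial C$ with every vertex of $\partial C$. It also inherits requests from its parent. We process $\mathcal C$ from the top, maintaining that every position inherits at most $k^2$ requests.

In $C$, contract every child to a vertex. Let $a,b\in\partial C$ be distinct. By Lemma 11(1), no contracted vertex separates $a$ from $b$. Give the contracted vertices capacity one and everything else capacity two. By max-flow min-cut, there are two $a$–$b$ paths with no contracted vertex in common. Divide the requests $\{a,b\}$ as evenly as possible between these paths. Requests with equal ends use a one-vertex path.

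If the path of a request passes through a child $D$, it enters and leaves $D$ at vertices of $\partial D$. Then $D$ inherits that pair as a request. Each child inherits at most
$$\frac{k^2+k}{2}+\frac12\binom k2\le k^2$$
requests, as required.

Expanding the paths recursively gives a path in $G$ for every request. Let $\Gamma_C$ be the union of the paths of the requests created at $C$. It meets a proper descendant $D$ only if some request inherited by $D$ originates from $C$. ∎

For a vertex set $Y$ and an edge set $E$, define a family $\mathcal C(Y,E)$ of positions as follows. For each component $\Gamma$ of $Y$, delete from $G$ the edges of $E$ that have an end in $\Gamma$. If a component of the resulting graph contains $\Gamma$, put its vertex set in $\mathcal C(Y,E)$. Membership in this family is MSO-definable from $Y$ and $E$.

**Lemma 13.** There are vertex sets $Y_c$ and edge sets $E_c$, for $1\le c\le k^2+2$, with $\mathcal C=\bigcup_c\mathcal C(Y_c,E_c)$.

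*Proof.* Colour $\mathcal C$ from the top. A position $D$ with parent $P$ gets a colour different from that of $P$, and from that of every proper ancestor $C$ of $P$ with $\Gamma_C\cap P\ne\emptyset$. By Lemma 12, $k^2+2$ colours suffice.

Let $\delta(C)$ be the set of edges with exactly one end in $C$. Let $Y_c$ and $E_c$ be the unions of $\Gamma_C$ and of $\delta(C)$, respectively, over the positions $C$ of colour $c$.

Let $C\ne D$ have the same colour. We claim that $\Gamma_C$ and $\Gamma_D$ are disjoint and nonadjacent, and that no edge of $\delta(D)$ has an end in $\Gamma_C$.

- If neither position is an ancestor of the other, then $C$ and $D$ themselves are disjoint and nonadjacent.
- If $D$ is a descendant of $C$, then $\Gamma_C$ avoids the parent of $D$, which contains $D\cup N(D)$.
- If $D$ is an ancestor of $C$, the first assertion follows from the previous case. The second holds because $C\subseteq D\setminus\partial D$.

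Thus the components of $Y_c$ are exactly the sets $\Gamma_C$ for $C$ of colour $c$. The edges of $E_c$ with an end in $\Gamma_C$ are exactly those of $\delta(C)$. After deleting them, the component containing $\Gamma_C$ is $C$. ∎

## 6. The algorithm

We use two standard results. First, in time $f(w)n$ one can find a tree-decomposition of width at most $w$ or report that none exists [2]. Second, on coloured graphs of treewidth at most $w$, one can in time $f(w,|\varphi|)n$ find a satisfying assignment for the free variables of an MSO formula $\varphi$, or report that none exists [10, 15].

*Proof of Theorem 3.* For fixed $k$ and $\psi$, the notions of position, boundary, move, successor, wave, link and safe position are MSO-definable. If a rule and a family $\mathcal S$ are definable, then so is $C\to_d\mathcal S$ for fixed $d$, by unfolding its definition $d$ times. Hence renewability is expressible in MSO.

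Belonging to the same atom of $(C,U)$ is the reflexive and transitive closure of a definable relation, so it is definable. Representing sets of atoms by their unions, we obtain an MSO formula on $G$ saying that $U$ is certified at $C$. All these formulas are computable from $k$ and $\psi$.

Let $\Phi$ be the following MSO sentence:

> There are $Y_1,E_1,\dots,Y_{k^2+2},E_{k^2+2}$ such that $\bigcup_c\mathcal C(Y_c,E_c)$ contains every component of $G$ and is $(k+2)$-closed for certified moves.

If $G$ has an $\mathcal F$-partition, then $\Phi$ holds by Lemmas 11 and 13. If $\Phi$ holds, then every component of $G$ is solvable by Lemmas 6 and 10.

An $\mathcal F$-partition also gives a tree-decomposition of width at most $2k-1$, by joining each bag with its parent. So the algorithm rejects if the treewidth exceeds $2k-1$ or if $\Phi$ fails. Otherwise it obtains witnesses $Y_c,E_c$.

To construct the partition, repeatedly find a certified move as in the first claim of Lemma 6. For each such move $U$ at $C$, construct the partition of $H(C,U)$ in the same way, using small moves and the family $\mathrm{Safe}$. Combine these partitions as in Lemma 10.

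Each move is found by one MSO query on $G$, in which $O(k^2)$ previously found sets are given as colours. Moves are nonempty, so there are at most $n$ certified moves and at most $n$ small moves in total. The running time is $f(k,|\psi|)n^2$. ∎

*Proof of Corollary 4.* (1) Reject if $G$ has a vertex of degree more than $2k$. In the line graph $L(G)$, let $\mathcal F$ consist of the sets of edges covering at most $k+1$ vertices of $G$.

A domino decomposition of width at most $k$ gives an $\mathcal F$-partition of $L(G)$: assign each edge to a bag containing its ends. Conversely, in any tree-partition of $L(G)$, the edges at a vertex of $G$ form a clique and so occupy at most two bags, which are adjacent. So replacing each bag of a $3\mathcal F$-partition by the vertices it covers gives a domino decomposition with bags of size at most $3k+3$. Isolated vertices get their own bags.

To define $\mathcal F$ in MSO, colour $G$ with $4k^2+1$ colours so that vertices at distance one or two get different colours. Label each edge by the colours of its ends. The vertices of colour $c$ covered by $X$ correspond to the components, in $L(G)$, of the set of edges of $X$ labelled $c$. Members of $\mathcal F$ have size at most $\binom{k+1}2$, so Theorem 3 applies.

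(2) An edge of weight more than $k$ must lie inside a bag. Contract such edges repeatedly, adding the weights of merged vertices and of parallel edges. Reject if a vertex has weight more than $k$.

For each edge $e$ of positive weight, add a new vertex $x_e$ of the same weight, adjacent to both ends of $e$. Let $\mathcal F$ consist of the sets in which the old vertices and the new vertices each have total weight at most $k$. Encode the weights as colours.

A rooted tree-partition of breadth at most $k$ extends to an $\mathcal F$-partition. If $e$ joins two bags, put $x_e$ in the child bag; otherwise make $x_e$ a leaf bag. Conversely, in a $3\mathcal F$-partition, if $e$ joins two bags then $x_e$ lies in one of them. So deleting the new vertices leaves breadth at most $6k$. ∎

## 7. Lower bounds

In this section only vertices have weights, which are positive integers, and the width is the maximum weight of a bag. Weights can be removed as follows.

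**Lemma 14.** Let $G$ be a vertex-weighted graph and $w\ge1$. Form an unweighted graph $G^w$ by extending each vertex $v$ to a set $Z_v\ni v$ whose size is the weight of $v$, and adding $2w$ new vertices adjacent to exactly $Z_v$. Then $\operatorname{tpw}(G^w)\le\operatorname{tpw}(G)$, with equality if $\operatorname{tpw}(G^w)<w$.

*Proof.* For the inequality, put $Z_v$ in the bag of $v$ and make each of its $2w$ new common neighbours a leaf bag. Conversely, two vertices in different bags have all their common neighbours in at most two bags. So a partition of $G^w$ of width less than $w$ keeps every $Z_v$ together, and gives a partition of $G$ of no larger width. ∎

### 7.1. Proof of Theorem 2

We reduce from Multicoloured Clique, which is W[1]-hard [14]. The input is a graph $J$ partitioned into independent sets $V_1,\dots,V_\kappa$, and the parameter is $\kappa$. For $U\subseteq[\kappa]$, a *$U$-clique* is a clique consisting of one vertex from each $V_i$ with $i\in U$. The question is whether a $[\kappa]$-clique exists. Two cliques are *compatible* if their union is a clique.

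The first lemma is a simple relative of the layered combinatorial gap theorem of Barto and Kozik [1]. As in [16], it matters that the bound does not depend on the size of $J$.

**Lemma 15.** Put $r_1=1$ and $r_{m+1}=2r_m+2$. Suppose that $J$ has no $[\kappa]$-clique, and that a $U$-clique $K_U$ is given for every $U$ of size at most $r_m$. Then $m$ of the cliques $K_U$ are pairwise incompatible.

*Proof.* The case $m=1$ is trivial. For the step from $m$ to $m+1$, choose $i,j$ such that $K_{\{i\}}$ and $K_{\{j\}}$ are incompatible.

We claim that for some $x\in\{i,j\}$, every $U$ of size at most $r_m$ has a superset $U^*$ of size at most $r_{m+1}$ such that $K_{U^*}$ is incompatible with $K_{\{x\}}$. Otherwise, take counterexamples $U_i$ and $U_j$ for the two choices of $x$. The clique assigned to $U_i\cup U_j\cup\{i,j\}$ is compatible with both $K_{\{i\}}$ and $K_{\{j\}}$. It therefore contains both, a contradiction.

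Apply the induction hypothesis to the restrictions of the cliques $K_{U^*}$ to $U$. This gives $m$ pairwise incompatible cliques $K_{U^*}$. Add $K_{\{x\}}$. ∎

**Difference constraints.** Fix a constant $\mu\ge2$ and let $r=r_{4^\mu}$. We may assume that a $U$-clique exists whenever $|U|\le r$; otherwise we output a fixed no-instance. Put
$$\Sigma=\{(U,j):U\subseteq[\kappa],\ |U|\le r,\ j\in[\mu]\},\qquad q=|\Sigma|.$$

For each $u=(U,j)\in\Sigma$ and each $U$-clique $K$, choose an integer code $c(u,K)\in[0,s]$. We require that a sum of four codes determines the multiset of the four pairs. This is possible with $s$ polynomial in $|J|$. Number the pairs $1,\dots,N$, and give pair $i$ the code $\sum_{t=1}^4i^t(4N^4+1)^{t-1}$. A sum of four codes determines the first four power sums of their numbers, and hence the multiset, by Newton's identities.

Given integers $z_u$, say that distinct $u,v\in\Sigma$ *clash* unless
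$$z_u-z_v=c(u,K)-c(v,K')\quad\text{for some compatible }K,K'.$$
This relation is symmetric and depends only on the difference $z_u-z_v$.

**Lemma 16.** If $J$ has a $[\kappa]$-clique, then some $o\in[0,s]^\Sigma$ has no clashes. Otherwise, every $o\in\mathbb Z^\Sigma$ has $\mu$ pairwise clashing indices.

*Proof.* In the first case, use the codes of the restrictions of a $[\kappa]$-clique.

In the second case, suppose that $o$ has no $\mu$ pairwise clashing indices. For each $U$, choose distinct $u=(U,j)$ and $u'=(U,j')$ that do not clash. Compatible $U$-cliques are equal, so
$$o_u-o_{u'}=c(u,K_U)-c(u',K_U)$$
for some $U$-clique $K_U$. By Lemma 15, $4^\mu$ of these cliques are pairwise incompatible.

Take two of them, $K_U$ and $K_V$, with chosen indices $u,u'$ and $v,v'$. Suppose that neither $u,v$ nor $u',v'$ clash, as witnessed by compatible pairs $(A,B)$ and $(A',B')$. The identity
$$(o_u-o_{u'})-(o_v-o_{v'})=(o_u-o_v)-(o_{u'}-o_{v'})$$
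gives
$$c(u,K_U)+c(u',A')+c(v,B)+c(v',K_V)=c(u,A)+c(u',K_U)+c(v,K_V)+c(v',B').$$
The four indices are distinct, so $A=K_U$ and $B=K_V$. This contradicts incompatibility.

Thus, for any two of the $4^\mu$ sets, their unprimed indices clash or their primed indices clash. Ramsey's theorem gives $\mu$ pairwise clashing indices, a contradiction. ∎

**The graph.** We use a heavy trunk with paths sliding along it, in the spirit of the reductions in [5, 6]. Repeating the tests until the offsets stop changing is a device from [19].

A *test* is a pair $(I,z)$, where $I\subseteq\Sigma$ has size $\mu$, $z\in[0,s]^I$, and all pairs in $I$ clash under $z$. There are polynomially many tests. Concatenate $qs+1$ copies of the list of all tests to obtain $(I^1,z^1),\dots,(I^L,z^L)$. Put
$$x_e=3(s+1)e,\qquad\Lambda=3(s+1)(L+1),\qquad b=\mu q,\qquad a=\mu b.$$

The weighted graph $G$ has a *trunk* path $t_0,\dots,t_\Lambda$, all of whose vertices have weight $a$. For every $u\in\Sigma$ it also has a *strand*
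$$t_0=v_{u,0},\ v_{u,1},\ \dots,\ v_{u,\Lambda+s}=t_\Lambda,$$
which is a path with new internal vertices. For every $e\in[L]$ and $u\in I^e$, the vertex $v_{u,x_e+z^e_u}$ has weight $b$. All other internal strand vertices have weight $1$.

*Suppose that $J$ has a $[\kappa]$-clique.* Take $o\in[0,s]^\Sigma$ without clashes. For $0\le x\le\Lambda$, form bag $x$ from $t_x$ and the vertices $v_{u,x+o_u}$, $u\in\Sigma$.

The remaining vertices have weight $1$. They form paths, each attached at both ends to bag $0$ or at both ends to bag $\Lambda$. Fold each such path in half into a branch with bags of size at most two.

The weight-$b$ vertices of test $e$ lie in the bags numbered $x_e+z^e_u-o_u\in[x_e-s,x_e+s]$. These ranges are disjoint for different $e$. If two such vertices of one test shared a bag, then $z^e_u-z^e_v=o_u-o_v$. This is impossible, since $u,v$ clash under $z^e$ but not under $o$. So every bag has at most one vertex of weight $b$, and $\operatorname{tpw}(G)\le a+b+q$.

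*Suppose that $J$ has no $[\kappa]$-clique.* Assume that $G$ has a tree-partition of width less than $2a$. The trunk vertices then lie in distinct bags $\tau_0,\dots,\tau_\Lambda$, which form a path in the quotient tree. Every strand visits all these bags, and its first visits occur in this order.

Let $x+o_u(x)$ be the least index at which strand $u$ visits $\tau_x$. Then $o_u(x)$ is nondecreasing in $x$ and takes values in $[0,s]$. So the vector $o(x)$ changes at most $qs$ times. It therefore has a constant value $o$ at all points $x_e$ of some copy of the list of tests.

By Lemma 16, that copy contains a test $e$ with $z^e=o|_{I^e}$. The bag $\tau_{x_e}$ then has weight at least $a+\mu b=2a$, a contradiction. So $\operatorname{tpw}(G)\ge2a$.

Apply Lemma 14 with $w=2a$, and put $k=a+b+q=(\mu^2+\mu+1)q$. The resulting unweighted graph has tree-partition-width at most $k$ in the first case, and at least $2\mu^2q$ in the second. Choose $\mu$ with $2\mu^2>(2-\varepsilon)(\mu^2+\mu+1)$. For this fixed $\mu$, the reduction takes polynomial time and $k$ depends only on $\kappa$. This proves Theorem 2. ∎

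### 7.2. Proof of Proposition 5

We recall the definition from [9]. A *tree-cut decomposition* partitions $V(G)$ into possibly empty bags indexed by the nodes of a tree $T$. An edge *crosses* a node $t$ if its ends lie in bags of different components of $T-t$. We have $\operatorname{ecrw}(G)\le w$ if, in some such decomposition, every bag has size at most $w$ and every node is crossed by at most $w$ edges.

Take a complete $k$-ary tree $F$ of height $h$, with unit weights and leaves $\ell_1,\dots,\ell_N$ from left to right, where $N=k^h$. Add $k$ paths $x_{1,j},\dots,x_{N,j}$, for $j\in[k]$, whose vertices have weight $k$. Join $\ell_i$ to $x_{i,j}$ for all $i$ and $j$. Call this weighted graph $G$, and let $w=k^2(k-1)/2$. We show that $G^w$ has the required properties when $h$ is large.

*Edge-crossing width.* Start with $F$ and singleton bags. Replace the edges from each internal node to its children by a binary tree rooted at that node, preserving the left-to-right order. The new nodes get empty bags. Attach the bags $Z_{x_{i,j}}$ to $\ell_i$. Attach the $2w$ common neighbours added for each $Z_v$ as leaf bags at $Z_v$.

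Each node is crossed by at most $k$ edges of $F$. It is also crossed by at most three edges of each added path: one at each end of the interval of leaves below it, and one where this interval splits. No other edge crosses any node. So $\operatorname{ecrw}(G^w)\le4k$.

*Tree-partition-width.* Suppose that $G$ has a tree-partition of width less than $w$. Root it at the bag containing the root of $F$. Every $\ell_i$ then lies at depth at most $h$.

Fix a bag $B$. Some added path $j$ has $m<w/k^2=(k-1)/2$ vertices in $B$. If a child subtree of $B$ contains $\ell_i$, then $x_{i,j}$ lies in $B$ or in that subtree. The first case accounts for at most $m$ child subtrees. The second accounts for at most $m+1$, because deleting $B$ cuts path $j$ into at most $m+1$ pieces.

Since $2m+1<k$, at most $k-1$ child subtrees of $B$ contain leaves of $F$. Hence
$$k^h\le w(h+1)(k-1)^h,$$
which fails for large $h$. So $\operatorname{tpw}(G)\ge w$, and Lemma 14 gives $\operatorname{tpw}(G^w)\ge w$. ∎
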